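# Constrained Path Monte Carlo with a Controlled Bias for Weakly Interacting Metals

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

This paper describes a constrained path Monte Carlo method for the repulsive Hubbard model in which both the bias and the running time are rigorously controlled. Its main target is the ground state of a weakly interacting, partially filled band, in any dimension and with no symmetry to protect the sign.

The starting point is the CPMC method of Zhang, Carlson and Gubernatis [1], as presented in Zhang's lectures [2]. It samples auxiliary fields and discards a path when its overlap with a trial state changes sign, an idea that goes back to Fahy and Hamann [3]. This removes the exponential decay of the sign, but leaves an uncontrolled bias. The finite-temperature [4], phaseless [5] and self-consistent [6] versions share this feature. Releasing the constraint [7] removes the bias and brings back the decay.

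We use a different constraint, which needs no trial state. A path is kept only while every row and column of its space-time Green's function has small Euclidean norm. In the following statements $N$ is the number of sites, $\beta=1/T$, $U$ is the repulsion and $\mu$ is the chemical potential. Section 2.1 gives the precise setting.

**Theorem 1.** *For all parameters, the algorithm of Section 2 uses $\mathrm{poly}(N,\beta,1/\varepsilon)$ operations and either returns a number or reports failure. The probability that it returns a number farther than $\varepsilon$ from the exact thermal average is at most $\varepsilon$.*

Call $\mu$ *reachable* if failure is reported with probability at most $\varepsilon$ and the average sign of the auxiliary-field weight is at least $1-\varepsilon$.

**Theorem 2.** *For every $\beta\ge1$, every $\mu\in[-2,2]$ is reachable outside a set of Lebesgue measure at most $CU\ln(2\beta)\ln(2N\beta/\varepsilon)$.*

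**Corollary (ground state).** *For all $\mu\in[-2,2]$ outside a set of measure at most $CU\ln^2(2N/\varepsilon)$, the total ground-state energy is computed to within $\varepsilon$, with probability at least $1-\varepsilon$, in $\mathrm{poly}(N,1/\varepsilon)$ operations.*

Thus $U\le c/\ln^2(2N/\varepsilon)$ suffices for 99% of all chemical potentials. No gap or closed shell is assumed, and $U$ may exceed the level spacing by a power of $N$. Section 4 removes the exceptional set, away from van Hove energies, when the lattice is large compared with $\beta$.

How does this compare with the guarantees already available? Table 1 lists the closest ones. A thermal algorithm yields the ground-state energy at $\beta\sim N/\varepsilon$, where the earlier results for doped systems require $U$ to be at most an inverse power of $N$.

**Table 1.** Methods for the Hubbard model in more than one dimension.

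| Method | Range | Guarantee |
|---|---|---|
| CPMC and its descendants [1–6] | any $U$ | polynomial cost per step, uncontrolled bias |
| Monte Carlo with Kramers symmetry [8] | attractive, or half-filled and bipartite | polynomial time |
| Cumulant expansion [9] | $U$ below an inverse power of $\beta$ | polynomial time |
| Gaussian mixtures [10] | $U\le e^{-\Theta(\beta)}$ | polynomial time |
| This paper | $U\le c/[\ln(2\beta)\ln(2N\beta/\varepsilon)]$, most $\mu$ | polynomial time, including the ground state |

Renormalized expansions for the two-dimensional model are known to converge for $T\ge e^{-c/|U|}$, uniformly in the volume [11], and convergent series can lead to efficient diagrammatic algorithms [12]. Those results neither reach the ground state nor bound the auxiliary-field sign. Unlike the thresholds in [9–11], ours has a logarithmic dependence on $N$.

Success is proved only at weak coupling, with small constants and a polynomial of high degree. We make no claim about the intermediate couplings simulated in [2], and we report no numerical results.

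Several tools are borrowed. Carleman's determinant inequality has long been used for fermion determinants [13]. The sampler is the proximal sampler of [14]. Descending toward the real axis follows the practice of random matrix theory [15], and averaging over $\mu$ is in the spirit of Wegner's estimate [16]. The new steps are the constraint, a log-concave majorant of the fermion weight, and the self-energy bounds that follow from it.

## 2. The constrained path algorithm

### 2.1 Background

#### 2.1.1 The Hamiltonian

On $(\mathbb Z/L\mathbb Z)^d$, with $N=L^d$, let

$$H=\sum_{ij\sigma}(K-\mu)_{ij}\,c^\dagger_{i\sigma}c_{j\sigma}+U\sum_j n_{j\uparrow}n_{j\downarrow}.$$

The hopping matrix $K$ is real, symmetric and translation invariant, with eigenvalues $\kappa_k$. We choose units with $\sum_j|K_{ij}|\le1$, and take $0<U\le1$, $|\mu|\le2$, $\beta\ge1$ and $0<\varepsilon\le1/2$.

The observable $O$ is a product of at most $2m$ creation and annihilation operators, with $m\ge2$ fixed. This covers the terms of the energy and of the pairing correlations studied in [2]. By reordering, we may assume that the annihilation operators stand on the left. We may also assume that $O$ conserves the number of each spin, since otherwise its average vanishes.

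Constants $C,c$ depend only on $m$ unless stated otherwise. Cost counts real arithmetic operations and random draws. We write $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_2$ for the Euclidean, operator and Hilbert–Schmidt norms.

#### 2.1.2 The auxiliary fields

Let $M$ be the least even integer above $C_0\beta^2N^2/\varepsilon$, where $C_0$ is a large constant, and put

$$\tau=\beta/M,\qquad n=NM,\qquad \lambda^2=\tau U .$$

Then $n$ is as large as we please, $\ln n\le C\ln(2N\beta/\varepsilon)$, and $\varepsilon,\tau\ge1/n$.

A *path* is a vector $v\in\mathbb R^n$, with one entry for each site and time slice. Let $V=\mathrm{diag}(v)$, and let $\gamma$ be the law with independent $\mathcal N(0,\lambda^2)$ entries. On slice $l$, spin $\sigma=\pm$ propagates with the matrix $1-\tau(K-\mu)+\sigma V_l$.

The second quantization of a matrix $1+X$ is the normal-ordered exponential $:\!e^{c^\dagger Xc}\!:$. Under normal ordering, $(n_\uparrow-n_\downarrow)^2=-2n_\uparrow n_\downarrow$. The $\gamma$-average of one slice is therefore exactly $\hat B=\;:\!e^{-\tau H}\!:$.

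The coefficients of $H$ have absolute sum at most $7N$, and each normal-ordered monomial has norm at most 1. Hence $\|\hat B-e^{-\tau H}\|\le C\tau^2N^2$, so $\hat B=e^{-\tau H'}$ with $H'$ Hermitian and $\|H'-H\|\le C\tau N^2$. The thermal averages of $O$ for $H$ and $H'$ differ by at most $2\beta\|H'-H\|\le\varepsilon/4$.

Let $S$ be the antiperiodic shift by one slice, and set

$$A=S-1+\tau(K-\mu),\qquad G_\sigma=(A-\sigma V)^{-1},\qquad D(v)=\det(A-V)\det(A+V).$$

The standard determinant formulas [17] give

$$\mathrm{Tr}\,\hat B^M=\int D\,d\gamma>0,\qquad \mathrm{Tr}\,(O\hat B^M)=\int D(v)\,O(v)\,d\gamma .$$

By Wick's theorem, $O(v)$ is, up to sign, a minor of $G_+$ times a minor of $G_-$, of total order at most $m$. The average sign is $\int D\,d\gamma\big/\int|D|\,d\gamma$.

#### 2.1.3 A damping parameter

The unit plane waves $f_p$, $p=(k,\omega)$, diagonalize $A$. Here $\omega\in(-\pi,\pi)$ is an odd multiple of $\pi/M$.

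For $z=\mu+i\eta$ with $0\le\eta\le\eta_0:=n^2/\tau$, let $A_z$ be the matrix with eigenvalues

$$\hat A_z(p)=e^{i\omega}-1+\tau(\kappa_k-\mu)+i\tau\eta\,\mathrm{sgn}\,\omega$$

on these waves. It is real, it equals $A$ at $\eta=0$, and $\|A_z-A_{z'}\|=\tau|z-z'|$. From now on $G_\sigma$ and $D$ are formed with $A_z$, and we often omit the index $z$.

### 2.2 The sign problem and the constraint

Let $1/\rho_z(v)$ be the largest Euclidean norm of a row or column of $G_+$ or $G_-$, with $\rho_z=0$ where $D=0$.

If $G$ and $G'$ belong to $v$ and $v'$, then $G'-G=\pm G\,\mathrm{diag}(v'-v)\,G'$. By Cauchy–Schwarz, each row and column of the right side has norm at most $|v'-v|/(\rho\rho')$. A change of $z$ is treated in the same way, using $\|G\|\le\sqrt n/\rho$. Therefore

$$|\rho_z(v)-\rho_{z'}(v')|\le|v-v'|+\sqrt n\,\tau|z-z'|. \tag{1}$$

In particular, $\rho$ is a lower bound on the distance to the node $D=0$.

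Fix the parameters

$$\delta=\frac{c_0}{\ln n},\qquad \Lambda=\min\Big\{\beta,\frac{\delta}{C_1U}\Big\},\qquad r^2=\frac{\tau}{C_1\Lambda},\qquad \zeta=e^{-1/(16\delta)} .$$

The absolute constant $C_1$ is fixed in Lemma 8. We then choose $c_0$ small, and finally $C_0$ large. These choices give

$$\lambda^2\le\delta r^2,\qquad 1/n\le r\le1,$$

and they make $\zeta$ smaller than any prescribed power of $1/n$.

Put $\Omega_j=\Omega_j(z)=\{v:\rho_z(v)>jr\}$. The *constrained ensemble* consists of the paths

$$\mathcal C=\{v\in\Omega_3:\ D(v)>0\}\quad\text{at }\eta=0,$$

with the positive weight $D\,d\gamma$.

#### 2.2.1 A log-concave majorant

We must bound the weight of all discarded paths, including distant ones. One good path turns out to give a bound on the whole space.

Suppose that $\Omega_1$ is nonempty. For $w\in\Omega_1$ define

$$P_w(v)=\ln|D(w)|+\nabla\ln|D|(w)\cdot(v-w)+\frac{2|v-w|^2}{r^2},\qquad F=\inf_{w\in\Omega_1}P_w .$$

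**Lemma 1.** *Let $Y_\pm$ be complex matrices with $\|Y_\sigma\|\le yr/n$, where $0\le y\le1$. For every $v$,*

$$\Big|\prod_\sigma\det(A_z-\sigma V+Y_\sigma)\Big|\le e^{F(v)+4y}. \tag{2}$$

*Moreover, $F=\ln|D|$ on $\Omega_1$, and $F-2|v|^2/r^2$ is finite and concave.*

*Proof.* Carleman's inequality states that $|\det(1+X)|\le\exp(\mathrm{Re\,tr}X+\frac12\|X\|_2^2)$. It follows from $|1+x|\le e^{\mathrm{Re}\,x+|x|^2/2}$ and Schur's bound on the eigenvalues of $X$.

Apply it to $X=G_\sigma(w)\big(Y_\sigma-\sigma\,\mathrm{diag}(v-w)\big)$. We have

$$\|G_\sigma\,\mathrm{diag}(v-w)\|_2\le|v-w|/r,\qquad \|G_\sigma Y_\sigma\|_2\le y/\sqrt n,\qquad |\mathrm{tr}\,G_\sigma Y_\sigma|\le y.$$

Since $\partial_a\ln|D|=-\sum_\sigma\sigma(G_\sigma)_{aa}$, multiplying over the two spins gives (2) with $P_w$ in place of $F$. Now take the infimum over $w$.

The case $Y=0$ gives $F\ge\ln|D|$, and the choice $w=v$ gives equality on $\Omega_1$. Finally, $F-2|v|^2/r^2$ is an infimum of affine functions. It is finite on the dense set $D\neq0$, hence everywhere. ∎

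Let $\nu_z=e^F\gamma/\mathcal Z_z$ be the normalized measure. Since $\lambda^{-2}-4r^{-2}\ge(2\lambda^2)^{-1}$, it is strongly log-concave with parameter $(2\lambda^2)^{-1}$. It is also even in $v$.

A strongly log-concave measure with parameter $\alpha$ satisfies $\mathrm{Var}X\le\alpha^{-1}\mathbb E|\nabla X|^2$. For 1-Lipschitz $X$ it also satisfies $\Pr(X\ge\mathbb EX+s)\le e^{-\alpha s^2/2}$ [18]. For $\nu_z$ these read

$$\mathrm{Var}X\le2\lambda^2\,\mathbb E|\nabla X|^2,\qquad \Pr(X\ge\mathbb EX+s)\le e^{-s^2/4\lambda^2}. \tag{3}$$

Evenness gives $\mathbb E|v|^2\le2\lambda^2n$, so $\nu_z(|v|>\lambda n)\le e^{-n}$.

If $\nu_z(E)\ge1/4$, the concentration bound for $-\mathrm{dist}(\cdot,E)$ shows that the mean distance to $E$ is at most $3\lambda\le r/2$. Using it again for $+\mathrm{dist}(\cdot,E)$,

$$\nu_z(E)\ge1/4\quad\Longrightarrow\quad\nu_z\big(\mathrm{dist}(\cdot,E)\ge r\big)\le\zeta. \tag{4}$$

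#### 2.2.2 When the constraint is harmless

Write $I_z(E)=\int_E|D_z|\,d\gamma$. Call $z$ *admissible* if

$$I_z(\Omega_4)\ge\tfrac12I_z(\Omega_1)>0 .$$

This condition involves only paths in $\Omega_1$, yet it controls all the others.

**Lemma 2.** *If $z$ is admissible, then $\nu_z(\Omega_3)\ge1-\zeta$.*

*Proof.* Put $x=\nu_z(\Omega_4)>0$, so that $\nu_z(\Omega_3)\le2x$. The function $X=(1-\mathrm{dist}(\cdot,\Omega_4)/r)_+$ equals 1 on $\Omega_4$ and, by (1), vanishes outside $\Omega_3$.

Cauchy–Schwarz gives $\mathrm{Var}X\ge x(1-2x)$, while (3) gives $\mathrm{Var}X\le4\delta x$. Hence $x\ge1/4$, and (4) applies with $E=\Omega_4$. ∎

Admissibility propagates in steps of length $h=r/(100n)$.

**Lemma 3.**

*(a) Suppose that $z$ is admissible and $\nu_z(\Omega_8)\ge0.9$. Then every $z'$ with $|z'-z|\le h$ is admissible, and $\nu_z(\,\cdot\,|\,\Omega_3(z))\le2\nu_{z'}$.*

*(b) The point $z=\mu+i\eta_0$ is admissible, and $\gamma(\,\cdot\,|\,|v|\le n)\le2\nu_z$.*

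*Proof.* (a) By (1), $\Omega_8(z)\subset\Omega_4(z')$ and $\Omega_3(z)\subset\Omega_1(z')$. Lemma 1 at $z$ gives $|D_{z'}|\le e^{F_z+0.04}$ everywhere. Lemma 1 at $z'$ gives $|D_z|\le e^{0.04}|D_{z'}|$ on $\Omega_3(z)$. Thus

$$I_{z'}(\Omega_4)\ge0.9e^{-0.04}\mathcal Z_z,\qquad I_{z'}(\mathbb R^n)\le e^{0.04}\mathcal Z_z,$$

and $z'$ is admissible. Lemma 2 now gives $\mathcal Z_{z'}\le e^{0.04}\mathcal Z_z/(1-\zeta)$. The density ratio is therefore at most $e^{0.08}(1-\zeta)^{-2}\le2$.

(b) Here $\|A_z^{-1}\|\le n^{-2}$. For $|v|\le n$ we have $\|G_\sigma\|\le2n^{-2}$. Hence $v\in\Omega_4$, and integrating the gradient gives $\big|\ln|D(v)/D(0)|\big|\le4n^{-1/2}$.

For all $v$, Carleman's inequality at $w=0$ gives $|D(v)|\le|D(0)|e^{|v|^2/n^4}$, because the linear terms of the two spins cancel. So the region $|v|>n$ contributes $o(1)|D(0)|$ to $I_z$.

It follows that $z$ is admissible. By Lemma 2, $\mathcal Z_z=(1+o(1))|D(0)|$, which gives the density bound. ∎

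**Lemma 4.** *Suppose that $z=\mu$ is admissible. Then $\nu_z(\mathcal C)\ge1-2\zeta$, and the average sign is at least $1-4\zeta$. On $\mathcal C$ we have $|O(v)|\le n^C$. The constrained average of $O(v)$ differs from $\mathrm{Tr}(O\hat B^M)/\mathrm{Tr}\,\hat B^M$ by at most $n^C\zeta$.*

*Proof.* By (1), the positive and negative parts of $\Omega_3$ are at distance at least $6r$. One of them has measure at least $1/4$, so by (4) the other has measure at most $\zeta$. Since $|D|\le e^F$ and $\int D\,d\gamma>0$, the large part must be the positive one. This proves the first two claims.

Next, $D(v)O(v)$ is, up to sign, the coefficient of $y_1\cdots y_j$ in the product of determinants in (2). Here $j\le m$, and $y_1,\dots,y_j$ are suitable entries of $Y_\pm$, all other entries being zero. Cauchy's estimate on the torus $|y_i|=r/(mn)$ gives

$$|D(v)O(v)|\le(mn/r)^me^{F(v)+4}\quad\text{for every }v.$$

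This bounds $O$ on $\mathcal C$. It also bounds the contribution of the discarded paths by $n^C\zeta\mathcal Z_z$. ∎

### 2.3 Random walk in path space

A walker is an entire path. Put $t=\lambda^2/n^4$. An *ideal step* from $v$ has two parts:

1. Draw $y\sim\mathcal N(v,tI)$.
2. Draw the new path $v'$ from the law proportional to $e^{-|v'-y|^2/2t}\,\nu_z(dv')$.

This step is reversible for $\nu_z$. The second draw is done by rejection. We propose $v'$ from the Gaussian density proportional to

$$\exp\Big(P_v(v')-\frac{|v'|^2}{2\lambda^2}-\frac{|v'-y|^2}{2t}\Big),$$

and accept it with probability $e^{F(v')-P_v(v')}$. On $\Omega_1$ this probability is computable, because $F=\ln|D|$ there.

The *constrained step* follows this procedure. It reports failure if $v\notin\Omega_3$, if a proposal lies outside $\Omega_1$, or if $n$ proposals are all rejected.

**Lemma 5.** *Let $z$ be admissible, and start from a law bounded by $2\nu_z$. Then $n^5$ constrained steps produce a law within total variation distance $n^6\zeta$ of $\nu_z$, with failure counted as an error.*

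*Proof.* Put $\alpha=(2\lambda^2)^{-1}$. The law in part 2 is strongly log-concave with parameter $\alpha+1/t$. For Lipschitz $X$,

$$\nabla_y\mathbb E[X\mid y]=t^{-1}\mathrm{Cov}(X,v'\mid y).$$

The variance inequality bounds the norm of this vector by $\mathrm{Lip}(X)/(1+\alpha t)$. So an ideal step contracts Lipschitz constants by the factor $q=(1+1/2n^4)^{-1}$.

By (3), the variance of the $j$-th iterate of a Lipschitz function is $O(q^{2j})$. The kernel is self-adjoint and Lipschitz functions are dense, so its norm on mean-zero $L^2(\nu_z)$ is at most $q$. After $n^5$ ideal steps the distance to $\nu_z$ is at most $e^{-n/3}$.

Every ideal iterate has law at most $2\nu_z$. Except with probability $2\zeta+3e^{-n}$, we therefore have $v\in\Omega_3$, $|v|\le\lambda n$ and $|y-v|\le\lambda/n$.

The proposal has precision at least $1/t$, and $|\nabla\ln|D||\le2\sqrt n/r$ on $\Omega_1$. Its mean is thus within

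$$t\,(2\sqrt n/r+n/\lambda)+\lambda/n$$

of $v$. Except with probability $e^{-n}$, it satisfies $|v'-v|\le3\lambda/n\le r/n$.

In that case the segment from $v$ to $v'$ lies in $\Omega_1$, and

$$P_v(v')-F(v')\le4n^{-1/2}+2n^{-2}\le\ln2 .$$

So the proposal is accepted with probability at least $1/2$. A constrained step therefore differs from an ideal one with probability at most $3\zeta$. Summing over the steps proves the lemma. ∎

### 2.4 Testing the population and computing expectation values

Choose a ladder $\eta_0>\eta_1>\dots>\eta_J=0$ with spacing at most $h$ and $J\le n^6$. The full algorithm is as follows.

1. Draw $n_w=n^{C}$ independent walkers from $\gamma$, with $C$ sufficiently large.
2. At each rung $z=\mu+i\eta_j$, move each walker by $n^5$ constrained steps. Report failure if fewer than 95% of the walkers then lie in $\Omega_8(z)$.
3. At the last rung, report failure if some walker lies outside $\mathcal C$. Otherwise return the mean of $O(v)$.

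**Proof of Theorem 1.** The cost is polynomial in $n$.

Consider the rungs up to and including the first one at which $\nu_z(\Omega_8)<0.9$, or all rungs if there is none. They are admissible by Lemma 3.

Apply Lemmas 2, 3 and 5 inductively. After each of these rungs, the population is within total variation distance $n^C\zeta$ of $n_w$ independent samples of $\nu_z$. The constant $c_0$ is chosen after the exponent in $n_w$, so this error is negligible.

If some rung has $\nu_z(\Omega_8)<0.9$, Hoeffding's inequality shows that the run stops by that rung, except with probability at most $1/n$.

Otherwise $z=\mu$ is admissible, and Lemma 4 applies. The time step, the constraint and the sampling then each contribute an error of at most $\varepsilon/4$, except with probability at most $1/n\le\varepsilon$. ∎

The same argument gives a criterion for success:

> **(R)** If every rung is admissible and has $\nu_z(\Omega_8)\ge0.99$, then $\mu$ is reachable.

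## 3. Application: Does the walk reach the ground state of a metal?

To verify (R), we must bound the Green's function near the interacting Fermi surface, whose position is unknown. We do this without a perturbation series.

### 3.1 Fluctuations of the Green's function

Throughout Sections 3.1–3.3, $z$ is admissible. Put

$$\chi=\min\{1,(\rho/r-2)_+\},\qquad \langle X\rangle=\frac{\int\chi X|D|\,d\gamma}{\int\chi|D|\,d\gamma}.$$

We write $O_*$ for terms bounded by $n^C\zeta$. They can be absorbed into any fixed power of $1/n$.

Suppose that $X$ and $\nabla X$ are bounded by $n^C$ on $\Omega_2$. Apply (3) to $\chi X$. Since $\chi=1$ on $\Omega_3$, Lemma 2 gives

$$\langle|X-\langle X\rangle|^2\rangle\le2\lambda^2\langle|\nabla X|^2\rangle+O_*. \tag{5}$$

By summing over components, this holds for complex vectors as well.

Write $G=G_+$. The matrix $G_-(v)=G_+(-v)$ obeys the same estimates.

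**Lemma 6.** *For a fixed unit vector $x$, let $u=Gx$ or $u=G^\dagger x$. Then*

$$\langle|u-\langle u\rangle|^2\rangle\le2\delta\langle|u|^2\rangle+O_*,\qquad \sum_a\langle|u_a|^4\rangle\le2\sum_a\langle|u_a|^2\rangle^2+O_*. \tag{6}$$

*Proof.* Take $u=Gx$. The other case exchanges rows and columns.

We have $\partial_cu=u_c\,Ge_c$, so $\sum_c|\partial_cu|^2\le|u|^2/r^2$. This gives the first bound. Also,

$$\sum_a\big|\nabla|u_a|^2\big|^2\le4\sum_{a,c}|G_{ac}|^2|u_a|^2|u_c|^2\le\frac4{r^2}\sum_a|u_a|^4,$$

where we used $2|u_a|^2|u_c|^2\le|u_a|^4+|u_c|^4$. Apply (5) to each $|u_a|^2$, sum over $a$, and absorb the term $8\delta\sum_a\langle|u_a|^4\rangle$ on the left. ∎

The weight is invariant under space and time translations, so $\langle G\rangle f_p=g(p)f_p$ for some numbers $g(p)$. Reality and spatial inversion give $g(k,-\omega)=\overline{g(k,\omega)}$.

For $|v|\le n$ we have $|Gf_p|\ge1/(2n^2)$. The first bound in (6) therefore implies $|g(p)|\ge n^{-C}$. Define

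$$u_p=Gf_p/g(p),\qquad \tilde u_p=G^\dagger f_p/\overline{g(p)} .$$

Both have mean $f_p$. By translation invariance, the mean square of a component does not depend on its index. So (6) gives

$$\langle|u_p-f_p|^2\rangle\le3\delta,\qquad\sum_a\langle|u_{p,a}|^4\rangle\le9/n, \tag{7}$$

and the same bounds hold for $\tilde u_p$. The fluctuations are small relative to the mean, however close $p$ is to the Fermi surface.

### 3.2 The self-energy

Define $\Sigma_z(p)=1/g(p)-\hat A_z(p)$, and let $\Gamma=\max_{a,b}\langle|G_{ab}|^2\rangle\le r^{-2}$.

**Lemma 7.**

*(a) $|\Sigma(p)|\le2\lambda^2\sqrt\Gamma+O_*\le3\delta$.*

*(b) For every shift $q$ of momentum and frequency,*

$$|\Sigma(p+q)-\Sigma(p)|\le3\delta\max_{p'}|\hat A(p'+q)-\hat A(p')|.$$

*(c) If the segment from $z$ to $z'$ consists of admissible points, then $|\Sigma_z(p)-\Sigma_{z'}(p)|\le20\,\delta\tau|z-z'|$.*

*Proof.* We drop the index $p$ where possible.

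(a) Averaging $f^\dagger(A_z-V)Gf=1$ gives $\Sigma=-\sum_a\bar f_a\langle v_au_a\rangle$. We have

$$\partial_au_a=(G_+)_{aa}u_a,\qquad \partial_a\ln|D|=(G_-)_{aa}-(G_+)_{aa}.$$

Gaussian integration by parts therefore gives $\langle v_au_a\rangle=\lambda^2\langle(G_-)_{aa}u_a\rangle+O_*$. Now use Cauchy–Schwarz and (7).

(b) Let $Q$ be the diagonal unitary matrix with $Qf_p=f_{p+q}$, and put $Y=Q^\dagger A_zQ-A_z$. Since $Q$ commutes with $V$,

$$G-Q^\dagger GQ=Q^\dagger GQ\,Y\,G.$$

Take the matrix element in $f_p$, average, and divide by $g(p)g(p+q)$. This yields

$$\frac1{g(p+q)}-\frac1{g(p)}=\big\langle(Q^\dagger\tilde u_{p+q})^\dagger\,Y\,u_p\big\rangle .$$

Both random vectors have mean $f_p$. Their means contribute $\hat A(p+q)-\hat A(p)$. By (7), their fluctuations contribute at most $3\delta\|Y\|$.

(c) Traverse the segment at unit speed, so that $\|\dot A\|=\tau$. By (1), $g$ is Lipschitz along it. The derivative of $\chi$ is at most $n^C$ and vanishes on $\Omega_3$. Almost everywhere, therefore,

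$$\frac{d}{ds}\frac1g=\langle\tilde u^\dagger\dot Au\rangle-\mathrm{Cov}(X_1,X_2)+O_*,$$

where

$$X_1=\sum_\sigma\mathrm{tr}(G_\sigma\dot A),\qquad X_2=f^\dagger Gf/g^2 .$$

As in (b), the first term is within $3\delta\tau$ of the derivative of $\hat A(p)$.

For the covariance, note that

$$|\partial_cX_1|\le\sum_\sigma|(G_\sigma\dot AG_\sigma)_{cc}|\le2\tau/r^2,\qquad |\partial_cX_2|=|\tilde u_c||u_c|.$$

By (5) and (7),

$$\mathrm{Var}X_1\le9\delta n\tau^2/r^2,\qquad\mathrm{Var}X_2\le19\delta r^2/n .$$

The factors of $n$ cancel in the product, and the covariance is at most $14\delta\tau$. Integrating along the segment proves (c). ∎

### 3.3 Closing the estimate

Put $\omega_1=\pi/M$. Define the renormalized levels and their weighted density near the Fermi energy by

$$\xi_k(z)=\kappa_k-\mu+\tau^{-1}\mathrm{Re}\,\Sigma_z(k,\omega_1),\qquad \Pi(z)=\frac1N\sum_k\frac1{T+\eta+|\xi_k(z)|}.$$

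**Lemma 8.** *If $z$ is admissible, then*

$$|g(k,\omega)|^{-2}\ge\tfrac1{20}\big(\omega^2+\tau^2\eta^2+\tau^2\xi_k^2\big). \tag{8}$$

*If also $\Pi(z)\le3\Lambda$, then $\nu_z(\Omega_8)\ge0.99$.*

*Proof.* A frequency shift by $q$ changes $\hat A$ by at most $|q|+2\tau\eta$. Apply Lemma 7(b) to the pair $\omega,\omega_1$ and to the pair $-\omega_1,\omega_1$. The second pair bounds $\mathrm{Im}\,\Sigma(k,\omega_1)$, by conjugation symmetry. Together they give

$$|\Sigma(k,\omega)-\mathrm{Re}\,\Sigma(k,\omega_1)|\le9\delta(|\omega|+\tau\eta).$$

Up to this error, $1/g$ equals $e^{i\omega}-1+\tau\xi_k+i\tau\eta\,\mathrm{sgn}\,\omega$. By Lemma 7(a), $|\tau\xi_k|\le1/2$. The squared modulus of this expression is therefore at least

$$2(1-\cos\omega)(1-\tau\xi_k)+\tau^2\xi_k^2+\tau^2\eta^2\ \ge\ \omega^2/5+\tau^2\xi_k^2+\tau^2\eta^2 .$$

For small $\delta$, the error is at most half of the modulus. This proves (8).

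For $x\ge0$ we have $M^{-1}\sum_\omega(\omega^2+x^2)^{-1}\le C/(x+1/M)$, and $1/M=\tau T$. Hence, with an absolute constant $C_2$,

$$|\langle G\rangle e_a|^2=\frac1n\sum_p|g(p)|^2\le\frac{C_2\Pi(z)}{\tau}.$$

Fix $C_1=4\cdot10^4\,C_2$. If $\Pi\le3\Lambda$, then (6) gives

$$\langle|Ge_a|^2\rangle\le4C_2\Lambda/\tau=(100r)^{-2}.$$

The function $\chi|Ge_a|$ thus has $\nu_z$-mean at most $1/(100r)$. Its Lipschitz constant is at most $r^{-2}$, because $\chi$ is $r^{-1}$-Lipschitz, while on $\Omega_2$ we have $|Ge_a|\le1/(2r)$ and $\big|\nabla|Ge_a|\big|\le1/(2r)^2$.

By (3), this function reaches $1/(8r)$ with probability at most $e^{-1/(400\delta)}$. The same holds for all $4n$ rows and columns of $G_\pm$. Hence

$$\nu_z(\Omega_8^c)\le\zeta+4ne^{-1/(400\delta)}\le0.01 .\qquad∎$$

Applying Lemmas 3 and 8 in steps of length $h$ gives a continuation principle:

> **(C)** Let a segment begin at an admissible point. Suppose that $\Pi\le3\Lambda$ on every initial portion that consists of admissible points. Then the whole segment is admissible.

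### 3.4 Averaging over the chemical potential

**Proof of Theorem 2.** Call $\mu$ *good* if every point $\mu+i\eta$, $0\le\eta\le\eta_0$, is admissible and has $\Pi\le\Lambda$. By Lemma 8 and (R), a good $\mu$ is reachable.

Since $\Pi\le\beta$ always, (C) shows that every $\mu$ is good when $\Lambda=\beta$. So assume $\Lambda=\delta/(C_1U)$. We may also assume $\Lambda\ge1$, because otherwise the claimed bound exceeds the length of $[-2,2]$.

Let $\mu$ be bad, and descend from $\eta_0$, where $\Pi\le1/\eta_0<\Lambda$. The points remain admissible while $\Pi\le\Lambda$, and for a distance $h$ beyond. By Lemma 7(c), $\Pi$ is continuous there.

Hence there is a point $z_*(\mu)=\mu+i\eta_*$ with $\Pi(z_*)=\Lambda$, such that the vertical segment from $z_*$ upward is admissible and has $\Pi\le\Lambda$. Necessarily $\eta_*\le1$. Put

$$s_k(\mu)=T+\eta_*+|\xi_k(z_*)|,\qquad\text{so that}\qquad\frac1N\sum_k\frac1{s_k(\mu)}=\Lambda .$$

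Now take two bad values $\mu,\mu'$, and put $y=\max\{\eta_*,\eta_*',|\mu-\mu'|\}\le4$. Join $z_*(\mu)$ to $z_*(\mu')$ by going up to height $y$, across, and down. The two vertical pieces are admissible.

On any admissible initial portion of the horizontal piece, Lemma 7(c) shows that each $\xi_k$ moves by at most $2y$. Each denominator $T+y+|\xi_k|$ then keeps at least a third of its initial value, so $\Pi\le3\Lambda$. By (C), the horizontal piece is admissible too.

The whole route has length at most $3y$. By Lemma 7(c), $\xi_k+\mu$ changes along it by at most $60\delta y\le y/2$. Therefore

$$|\mu-\mu'|\le|\xi_k(z_*(\mu))|+|\xi_k(z_*(\mu'))|+\tfrac12\big(\eta_*+\eta_*'+|\mu-\mu'|\big),$$

which implies

$$|\mu-\mu'|\le2\big(s_k(\mu)+s_k(\mu')\big).$$

In words, each level can be resonant near only one chemical potential.

For each $k$, choose a bad value $\mu_k$ at which $s_k$ is at most twice its infimum over the bad set. Then $|\mu-\mu_k|\le6s_k(\mu)$ for every bad $\mu$. So every bad $\mu$ satisfies

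$$\Lambda\le\frac1N\sum_k\frac1{\max\{T,|\mu-\mu_k|/6\}} .$$

The integral of the right side over $[-2,2]$ is at most $12(1+\ln\beta)$. By Markov's inequality, the bad values lie in a set of measure at most

$$\frac{12(1+\ln\beta)}{\Lambda}=\frac{12C_1}{c_0}\,U\,(1+\ln\beta)\ln n .\qquad∎$$

### 3.5 Ground-state properties

**Proof of the Corollary.** The entropy is at most $2N\ln2$, and the free energy is at most the ground-state energy $E_0$. The thermal energy therefore exceeds $E_0$ by at most $2NT\ln2$. Take $\beta=4N/\varepsilon$, which makes this less than $\varepsilon/2$.

Measure each of the at most $3N^2$ monomials of $H$ with accuracy parameter $\varepsilon/(14N^2)$. The exceptional set in Theorem 2 is the same for all of them. Theorem 1 and a union bound finish the proof. ∎

The same walkers give the spin, charge and pairing correlations of this thermal state, whose energy is within $\varepsilon$ of $E_0$.

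To identify them with ground-state correlations, one needs a lower bound $\Delta$ on the gap above the ground space. The thermal state is within trace distance $2\cdot4^Ne^{-\beta\Delta}$ of the uniform mixture of ground states. So $\beta=C(N+\ln(1/\varepsilon))/\Delta$ suffices, and the cost is also polynomial in $1/\Delta$. We do not prove such a gap. The energy estimate does not need one.

## 4. Finite temperature and the infinite lattice

When the temperature is above the finite-size scale, a prescribed $\mu$ can be treated directly. Let $K$ come from a fixed finite-range hopping with dispersion $\kappa(k)$. Call $\mu$ *regular* if $\nabla\kappa\ne0$ wherever $\kappa=\mu$. On the nearest-neighbor square lattice, only the band center and the band edges are excluded.

**Theorem 3.** *Let $\mu$ be regular. There is a constant $c>0$ such that $\mu$ is reachable whenever*

$$U\,\big(\ln(2\beta)+\beta/L\big)\,\ln(2N\beta/\varepsilon)\le c .$$

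*In this section all constants, including $C_0$, may depend on $\kappa$ and $\mu$.*

*Proof.* Let $z=\mu+i\eta$ be admissible. By (C), Lemma 8 and (R), it suffices to show that $\Pi(z)\le\Lambda$.

We first bound $\Gamma$. By (8), $|\langle G_{ab}\rangle|\le n^{-1}\sum_p|g(p)|\le C\ln n$. The second bound in (6) gives

$$\sum_c\langle|G_{cb}|^4\rangle\le2\Gamma/r^2+O_*,$$

and likewise for rows. Since $\partial_cG_{ab}=G_{ac}G_{cb}$, inequality (5) and Cauchy–Schwarz give $\mathrm{Var}\,G_{ab}\le4\delta\Gamma+O_*$. Hence $\Gamma\le C\ln^2n$.

Lemma 7(a) now shows that the level shift $\xi_k-(\kappa_k-\mu)$ has modulus at most $CU\ln n+O_*$. By Lemma 7(b), this shift changes by at most $C\delta/L$ between neighboring momenta.

By regularity, there are a constant $b>0$ and a finite cover of the Brillouin zone by boxes of two kinds:

1. boxes on which $|\kappa-\mu|\ge b$;
2. boxes on which one partial derivative of $\kappa$ has constant sign and modulus at least $b$.

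Take $c$ small and $C_0$ large. On a box of the first kind, $|\xi_k|\ge b/2$.

On a box of the second kind, $\xi_k$ is monotone along each lattice line in the distinguished direction, with steps of size at least $b/L$. Along such a line,

$$\sum\frac1{T+|\xi_k|}\le2\sum_{j=0}^L\frac1{T+jb/L}\le2\beta+\frac{2L}b\ln(1+b\beta).$$

Each box meets at most $L^{d-1}$ such lines. It follows that

$$\Pi(z)\le C\big(\ln(2\beta)+\beta/L\big)\le\frac{\delta}{C_1U}.$$

Since also $\Pi\le\beta$, we have $\Pi\le\Lambda$. ∎

For $L=\beta$ and $\varepsilon=1/\beta$, Theorem 3 shows that the average sign stays near one, and that the algorithm succeeds, for all $T\ge e^{-c/\sqrt U}$ with $T\le1/2$.

The theorem also applies to the infinite system. Cutting the lattice into cubes shows that the ground-state energy per site on a torus is within $C/L$ of its infinite-volume limit. The thermal energy per site adds at most $2T\ln2$. Take $L=\beta=\lceil C/\varepsilon\rceil$. Then, in any dimension and at every regular $\mu$, the infinite-volume ground-state energy per site is computed to within $\varepsilon$ in $\mathrm{poly}(1/\varepsilon)$ operations, provided that $U\le c/\ln^2(1/\varepsilon)$.

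## References

1. S. Zhang, J. Carlson and J. E. Gubernatis, Phys. Rev. Lett. **74**, 3652 (1995); Phys. Rev. B **55**, 7464 (1997).
2. S. Zhang, *Constrained Path Monte Carlo For Fermions*, arXiv:cond-mat/9909090.
3. S. B. Fahy and D. R. Hamann, Phys. Rev. Lett. **65**, 3437 (1990).
4. S. Zhang, Phys. Rev. Lett. **83**, 2777 (1999).
5. S. Zhang and H. Krakauer, Phys. Rev. Lett. **90**, 136401 (2003).
6. M. Qin, H. Shi and S. Zhang, arXiv:1608.07154; Y.-Y. He, M. Qin, H. Shi, Z.-Y. Lu and S. Zhang, arXiv:1811.07290.
7. H. Shi and S. Zhang, arXiv:1307.2147; Z.-Y. Xiao, H. Shi and S. Zhang, arXiv:2305.09575.
8. C. Rayudu, J. Takahashi, O. Parekh and A. Zhao, arXiv:2611.10039. See also Z. Yang et al., arXiv:2611.26382.
9. H. Chen, C. Rouzé, J. Chen, J. Jiang, S. O. Scalet, Y. Zhan, G. K.-L. Chan, L. Ying and Y. Tong, arXiv:2512.12010.
10. Z. Han, Y. Zhao and Z.-W. Liu, arXiv:2609.35159.
11. G. Benfatto, A. Giuliani and V. Mastropietro, Ann. Henri Poincaré **7**, 809 (2006).
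12. R. Rossi, N. Prokof'ev, B. Svistunov, K. Van Houcke and F. Werner, arXiv:1703.10141.
13. E. Seiler, Commun. Math. Phys. **42**, 163 (1975); B. Simon, *Trace Ideals and Their Applications*, 2nd ed. (AMS, 2005), Chapter 9.
14. Y. T. Lee, R. Shen and K. Tian, *Structured logconcave sampling with a restricted Gaussian oracle*, COLT 2021; Y. Chen, S. Chewi, A. Salim and A. Wibisono, *Improved analysis for a proximal algorithm for sampling*, COLT 2022.
15. L. Erdős, B. Schlein and H.-T. Yau, Commun. Math. Phys. **287**, 641 (2009). For concentration of lattice resolvents in a Gaussian potential, see also A. Black, R. Drogin and F. Hernández, *Self-consistent equations and quantum diffusion for the Anderson model*, preprint (2025).
16. F. Wegner, Z. Phys. B **44**, 9 (1981).
17. R. Blankenbecler, D. J. Scalapino and R. L. Sugar, Phys. Rev. D **24**, 2278 (1981).
18. H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976); S. G. Bobkov and M. Ledoux, Geom. Funct. Anal. **10**, 1028 (2000).
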